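\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dn}{\nabla^{\downarrow}}
\newcommand{\up}{\nabla^{\uparrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\title{Dimension-free Lipschitz correction and Riesz transforms\\ on the Hamming cube for $1\le p<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

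\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be the Walsh number operator on the Hamming cube. We show that every real function $f$ can be changed on a set of measure at most $C\lambda^{-1}\min(\|\Delta^{1/2}f\|_1,\|\nabla f\|_1)$ so that the Euclidean length of its discrete gradient is at most $\lambda$ at every vertex. The constant $C$ is absolute. If $\Lambda_f(t)$ is the smallest gradient bound that can be reached by changing $f$ on a set of measure $t$, then
\[
\frac1p\,\|\Delta^{1/2}f\|_{p}\;\lesssim\;\|\Lambda_f\|_{L^p(0,\infty)}\;\lesssim\;\frac{p^2}{p-1}\,\|\Delta^{1/2}f\|_{p},
\qquad 1<p<\infty ,
\]
and both constants have the optimal order. Thus Lamberton's obstruction to the Riesz inequality below $p=2$ can be removed by a correction on a small set, down to $p=1$. For $p\ge2$ the estimate contains Lust-Piquard's theorem with linear growth in $p$. The inequalities also hold on $\Z^n$ and on all finite abelian groups. The proof rests on the maximum principle and on the $L^2$ identity for the gradient.
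\end{abstract}

\tableofcontents

\section{Introduction and main results}

In Gauss space, Meyer's inequalities \cite{Me84} say that $\|\nabla f\|_p$ and $\|\Delta^{1/2}f\|_p$ are comparable for all $1<p<\infty$, independently of the dimension. On the Hamming cube the picture is different. Lust-Piquard \cite{LP98,LP04} proved that $\|\nabla f\|_p\le C_p\|\Delta^{1/2}f\|_p$ for $p\ge2$, while an example of Lamberton, reported in \cite{LP98}, rules this out for $p<2$. Her proof is noncommutative. Domelevo, Ivanisvili, Petermichl and Volberg \cite{DIPV26} recently found a commutative proof by a Bellman function, and showed that the best $C_p$ is of order $p$. See also \cite{DE26} for a martingale approach.

Two substitutes are known for $1<p<2$. One may split the gradient into two pieces which are measured in different ways, as in \cite{LP98,LP04} and in the general theory of Junge--Mei--Parcet \cite{JMP18}. Or one may replace $\Delta^{1/2}$ by $\Delta^{1/p}$; this endpoint of an estimate from \cite{BELP08} was reached in \cite{XZ26,JLZZ26}. At $p=1$, the obstacle method of Ouyang--Spector--Stockdale \cite{OSS26} gives dimension-free weak type bounds on $\R^n$ and on manifolds \cite{CJLL26}. On graphs it gives such a bound for a transform with values on edges, while the constant for the usual gradient at vertices depends on the graph \cite{Wa26}.

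In this paper we keep both the operator $\Delta^{1/2}$ and the full gradient, and we allow $f$ to be changed on a small set. We prove that this restores the Riesz inequality for every $p>1$, together with its weak type endpoint. Moreover, the size of the best correction characterizes $\|\Delta^{1/2}f\|_p$.

Approximation of this kind is classical on $\R^n$ \cite{Li77}. It underlies the description of Sobolev and Hardy--Sobolev spaces by Haj{\l}asz gradients \cite{Ha96,KS08}. The closest earlier result that we know is the dimension-free theorem of Ambrosio--Bru\`e--Trevisan \cite{ABT18} for Gaussian measures and $p>1$; see also \cite{Sh21}. These arguments combine a two-point estimate with McShane's extension theorem. That route is closed on the cube, because a bound on the gradient is not a Lipschitz condition for any metric. For instance, each coordinate $x_j$ has gradient of length $1$, but $\max_j x_j$ has gradient of length $\sqrt n$ at one vertex.

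Our replacement is to treat the descending and the ascending halves of the gradient one after the other. The functions with bounded descending gradient are stable under maxima, so each $f$ has a greatest minorant in this class. By translation invariance the minorant inherits the opposite one-sided bounds of $f$. The second correction therefore does not undo the first.

\subsection{The gradient on the Hamming cube}

Let $\mu$ be the uniform probability on $\cube$, and let $x^{(j)}$ be the neighbor of $x$ in direction $j$. Put
\[
D_jf(x)=\frac{f(x)-f(x^{(j)})}{2},\qquad
\Delta=\sum_{j=1}^nD_j,\qquad
|\nabla f|^2=\sum_{j=1}^n(D_jf)^2,\qquad A=\Delta^{1/2}.
\]
The Riesz vector is $\vec R=\nabla A^{-1}$, where $A^{-1}$ is zero on constants. Estimates for $\vec R$ are thus estimates of $\nabla f$ by $Af$. All functions in this paper are real valued unless they are called fields.

\subsection{The gradient on \texorpdfstring{$\Z^n$}{Zn} and on finite abelian groups}

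Let $\Omega$ be a finite abelian group with a Haar measure $\mu$. Let $\omega:\Omega\to[0,\infty)$ be even, with $\omega(0)=0$, and suppose that its support generates $\Omega$. With $T_af(x)=f(x+a)$, define
\begin{equation}\label{eq:def}
\Delta f=\sum_a\omega(a)(f-T_af),\qquad
|\nabla f|^2=\frac12\sum_a\omega(a)(f-T_af)^2,\qquad A=\Delta^{1/2}.
\end{equation}
The cube is the case $\Omega=(\Z/2\Z)^n$, with $\omega=1/2$ on the standard generators. We use the same formulas on $\Omega=\Z^n$, with counting measure and $\omega=1$ on the vectors $\pm e_j$. On $\Z^n$ we take $f$ finitely supported.

In the statements below, $\Omega$ is any of these spaces. The letters $C,c$ denote positive absolute constants. In particular they do not depend on $n$, $\Omega$ or $\omega$.

\subsection{Main theorems and the \texorpdfstring{$p<2$}{p<2} obstruction}

\begin{theorem}[Lipschitz correction at $p=1$]\label{thm:weak}
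For every $f$ and every $\lambda>0$ there is a function $g$ such that
\[
|\nabla g|\le\lambda\ \text{ at every point of }\Omega,
\qquad
\mu(f\ne g)\le\frac C\lambda\,\min\big(\|Af\|_1,\|\nabla f\|_1\big).
\]
\end{theorem}

To state the $L^p$ result, define the \emph{Lusin function} of $f$ by
\[
\Lambda_f(t)=\min\big\{\|\nabla g\|_\infty:\ \mu(f\ne g)\le t\big\},\qquad t>0 .
\]
It is nonincreasing, and it plays the part of the rearrangement of a Haj{\l}asz gradient. Its norms are taken on $(0,\infty)$. Theorem~\ref{thm:weak} says that $t\Lambda_f(t)\le C\min(\|Af\|_1,\|\nabla f\|_1)$. We write $h^*$ for the decreasing rearrangement of $|h|$.

\begin{theorem}[Two-sided estimate for $1<p<\infty$]\label{thm:main}
For every $f$ and every $t>0$,
\begin{equation}\label{eq:calderon}
\Lambda_f(t)\le C\Big(\frac1t\int_0^t(Af)^*(s)\,ds+\int_t^\infty(Af)^*(s)\,\frac{ds}s\Big).
\end{equation}
For $1<p<\infty$,
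\begin{equation}\label{eq:equiv}
\frac cp\,\|Af\|_p\le\|\Lambda_f\|_p\le C\,\frac{p^2}{p-1}\,\|Af\|_p ,
\end{equation}
and the left inequality also holds for $p=1$.
\end{theorem}

\begin{theorem}[Sharpness on the Hamming cube]\label{thm:sharp}
Let $1<p<\infty$. Taking suprema over all $n$ and all nonconstant $f:\cube\to\R$, we have
\[
\sup\frac{\|Af\|_p}{\|\Lambda_f\|_p}\ge cp,\qquad
\sup\frac{\|\Lambda_f\|_p}{\|Af\|_p}\ge c\,\frac{p^2}{p-1}.
\]
\end{theorem}

\begin{remark}[The correction is needed]\rm
Use counting measure on the cube, and let $f$ be the indicator of one vertex. Then $\|Af\|_p\le\sqrt{2n}$ for $1\le p\le2$, but $|\nabla f|=1/2$ at the $n$ neighbors of that vertex. So both the strong and the weak $L^p$ bounds for $\nabla f$ fail when $p<2$. On the other hand, $\Lambda_f$ equals $\sqrt n/2$ on $(0,1)$ and vanishes afterwards, in agreement with \eqref{eq:equiv}.
\end{remark}

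For $p\ge2$ the correction can be dispensed with. This gives a new proof of the upper bound of \cite{LP98,LP04,DIPV26}, with no Bellman function and no martingales.

\begin{corollary}[The range $p\ge2$]\label{cor:LP}
For $2\le p<\infty$ we have $\|\nabla f\|_p\le17\|\Lambda_f\|_p\le Cp\|Af\|_p$.
\end{corollary}

For smaller $p$ it is enough to count each edge at only one of its endpoints. Given a total order $\prec$ on $\Omega$, put
\[
\nabla_{\prec}f(x)=\Big(\frac12\sum_{a:\ x\prec x+a}\omega(a)\big(f(x)-f(x+a)\big)^2\Big)^{1/2}.
\]

\begin{corollary}[Ordered Riesz inequality]\label{cor:order}
For every $f$ there is a total order on $\Omega$ such that $(\nabla_\prec f)^*(t)\le\Lambda_f(t/4)$ for all $t>0$. For this order and all $\lambda>0$, $1<p<\infty$,
\[
\mu(\nabla_\prec f>\lambda)\le\frac C\lambda\|Af\|_1,\qquad
\|\nabla_\prec f\|_p\le C\frac{p^2}{p-1}\|Af\|_p .
\]
\end{corollary}

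The existence of some splitting of the gradient for each fixed $1<p<2$ is the result of \cite{LP98,LP04,JMP18} mentioned above. Here the splitting comes from an ordering of the vertices, it is the same for all $p$, and it reaches $p=1$.

\section{Preliminary results}

Except in Section~\ref{sec:Zn}, we work on a finite group $\Omega$. Integrals over $\Omega$ are with respect to $\mu$, and $h_\pm=\max(\pm h,0)$. We use the Dirichlet form
\[
\cE(f,w)=\int Af\,Aw=\frac12\int\sum_a\omega(a)(f-T_af)(w-T_aw),
\qquad \cE(f,f)=\|\nabla f\|_2^2 .
\]

\subsection{The maximum principle}

Call $L$ a \emph{difference operator} if $L=\sum_a\alpha(a)(I-T_a)$ with all $\alpha(a)\ge0$. The formula
\begin{equation}\label{eq:subord}
A=\frac1{2\sqrt\pi}\int_0^\infty(I-e^{-t\Delta})\,\frac{dt}{t^{3/2}}
\end{equation}
shows that $A$ is a difference operator, since $e^{-t\Delta}$ is an average of translations. The following facts are immediate.

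\begin{property}\label{prop:max}
Let $L$ be a difference operator.
\begin{enumerate}[label=\rm(\alph*)]
\item $\int Lf=0$, and hence $\|(Lf)_+\|_1=\|(Lf)_-\|_1=\frac12\|Lf\|_1$.
\item If $u\le v$ on $\Omega$ and $u(x)=v(x)$, then $Lu(x)\ge Lv(x)$.
\item For small $\varepsilon>0$, the operator $I-\varepsilon L$ is a convex combination of translations.
\end{enumerate}
\end{property}

\subsection{One-sided gradients}

The descending and ascending gradients of $f$ are
\[
\dn f=\Big(\sum_a\omega(a)(f-T_af)_+^2\Big)^{1/2},\qquad \up f=\dn(-f).
\]
Every edge descends from at most one endpoint, and from exactly one if $f$ differs at its ends. Therefore
\begin{equation}\label{eq:L2}
2|\nabla f|^2=(\dn f)^2+(\up f)^2,\qquad \|\dn f\|_2=\|Af\|_2 .
\end{equation}
Let $\mathcal F$ be the family of difference operators with $\alpha=\omega\beta$, where $\beta\ge0$ and $\sum_a\omega(a)\beta(a)^2\le1$. By Cauchy--Schwarz,
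\begin{equation}\label{eq:sup}
\dn f(x)=\max_{L\in\mathcal F}Lf(x),\qquad \up f(x)=\max_{L\in\mathcal F}\big(-Lf(x)\big).
\end{equation}
In particular $\dn$ is sublinear.

\subsection{The case \texorpdfstring{$\Omega=\Z^n$}{of Zn}}\label{sec:Zn}

We show that the results on $\Z^n$ follow from those on $(\Z/N\Z)^n$. Identify this group with a box $Q_N\subset\Z^n$ of side $N$ around the origin, with counting measure. Let $f$ be finitely supported, and let $f_N$ be its periodization. For large $N$, the functions $|\nabla f_N|$ and $|\nabla f|$ have the same distribution.

By \eqref{eq:subord}, $Af\in\ell^1$, and $Af_N$ is the periodization of $Af$. Hence
\[
\|Af_N-Af\|_{\ell^1(Q_N)}\le\|Af\|_{\ell^1(\Z^n\setminus Q_N)}\longrightarrow0 .
\]
It follows that $(Af_N)^*\to(Af)^*$ in every $L^p(0,\infty)$.

Next fix $t>0$. A function that differs from $f$ at no more than $t$ points is finitely supported, so it can be periodized. This gives $\limsup_N\Lambda_{f_N}(t)\le\Lambda_f(t)$. Conversely, let $g_N$ attain $\Lambda_{f_N}(t)$. The gradients of the $g_N$ are uniformly bounded, and $g_N=f$ at one of any $\lfloor t\rfloor+1$ prescribed points. So every subsequence has a further subsequence converging pointwise to a function on $\Z^n$. The limit differs from $f$ at no more than $t$ points. This proves that $\Lambda_{f_N}(t)\to\Lambda_f(t)$, and that the minimum defining $\Lambda_f(t)$ is attained.

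All these Lusin functions are constant on $(0,1)$ and on each interval $[k,k+1)$, and they vanish for $t\ge\#\supp f$. They therefore converge in every $L^p$. Theorems~\ref{thm:weak} and~\ref{thm:main} and Corollary~\ref{cor:LP} now pass to the limit. The proof of Corollary~\ref{cor:order} applies directly on $\Z^n$.

\section{Envelopes}

For $K,M\in(0,\infty]$ let
\[
\cC(K,M)=\big\{u:\ Au\le K\ \text{ and }\ \dn u\le M\ \text{ on }\Omega\big\}.
\]
This class is closed and convex, it contains the constants, and it is invariant under translations and under addition of constants. By \eqref{eq:sup} and Property~\ref{prop:max}(b), it is stable under pointwise maxima.

\begin{lemma}[Envelope lemma]\label{lem:env}
Every $f$ has a greatest minorant $u$ in $\cC(K,M)$. It has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item At each point where $u<f$, either $Au=K$ or $\dn u=M$.
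\item If $L$ is a difference operator, $b\ge0$, and $Lf\ge-b$ on $\Omega$, then $Lu\ge-b$ on $\Omega$. In particular
\[
Af\ge-b\ \Longrightarrow\ Au\ge-b,\qquad\qquad \|\up u\|_\infty\le\|\up f\|_\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $v\in\cC(K,M)$ with $\min f\le v\le f$ is nonempty and compact. Let $u$ maximize $\int v$ on this set. Stability under maxima shows that $u$ is the greatest minorant.

Suppose that $u(x)<f(x)$ and that both constraints are strict at $x$. Raise the value $u(x)$ slightly. The constraints still hold at $x$ by continuity. They hold at all other points by Property~\ref{prop:max}(b) and \eqref{eq:sup}. This contradicts the maximality of $u$, and proves (i).

For (ii), choose $\varepsilon$ as in Property~\ref{prop:max}(c). The function $(I-\varepsilon L)u-\varepsilon b$ belongs to $\cC(K,M)$, and
\[
(I-\varepsilon L)u-\varepsilon b\le(I-\varepsilon L)f-\varepsilon b\le f .
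\]
It is therefore at most $u$, which means that $Lu\ge-b$. The statement about $\up$ follows from \eqref{eq:sup}.
\end{proof}

Comparison with averaged translates is the standard way to pass semiconvexity from an obstacle to the solution of an obstacle problem; see for example \cite{Si07}. Here it also serves as an extension theorem.

\begin{remark}[A sandwich theorem]\rm
Suppose that $v\le f$, $\dn v\le1$ and $\up f\le1$. The greatest minorant $u$ of $f$ in $\cC(\infty,1)$ then satisfies $v\le u\le f$ and $|\nabla u|\le1$. This resembles Ilmanen's lemma on inserting a $C^{1,1}$ function between a semiconvex and a semiconcave one.
\end{remark}

Taking $M=\infty$ gives the obstacle decomposition of \cite{OSS26,CJLL26}. We include the short proof in our setting.

\begin{lemma}[Obstacle decomposition]\label{lem:balayage}
For every $f$ and $\lambda>0$ there is $f_0$ with
\[
|Af_0|\le\lambda,\qquad \|Af_0\|_1\le\|Af\|_1,\qquad \mu(f\ne f_0)\le\|Af\|_1/\lambda .
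\]
\end{lemma}

\begin{proof}
Let $u$ be the greatest minorant of $f$ in $\cC(\lambda,\infty)$. On $\{u<f\}$ we have $Au=\lambda$, and on $\{u=f\}$ we have $Au\ge Af$. So $(Au)_-\le(Af)_-$ everywhere. By Property~\ref{prop:max}(a),
\[
\|Au\|_1\le\|Af\|_1,\qquad \lambda\,\mu(u<f)\le\|(Au)_+\|_1\le\tfrac12\|Af\|_1 .
\]
Now let $v$ be the greatest minorant of $-u$ in the same class. The same bounds apply to this step. Since $A(-u)\ge-\lambda$, Lemma~\ref{lem:env}(ii) gives $Av\ge-\lambda$. Take $f_0=-v$.
\end{proof}

\section{Correction estimates}

\subsection{Geometric decay of the exceptional set}

The next lemma is the heart of the paper. The set where an envelope leaves $f$ controls an $L^1$ norm, and through \eqref{eq:L2} this norm controls the set again. The iteration is in the spirit of Caffarelli's $W^{2,p}$ estimates \cite{Ca89}, but it uses no covering argument.

\begin{lemma}[One-sided correction]\label{lem:key}
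Suppose that $|Af|\le1$. For $j\ge1$ let $u_j$ be the greatest minorant of $f$ in $\cC(5,12j)$. Then $-1\le Au_j\le5$, and
\[
\|A(f-u_j)\|_1\le2^{-j}\|Af\|_1,\qquad \mu(u_j\ne f)\le2^{-j-2}\|Af\|_1 .
\]
\end{lemma}

\begin{proof}
The bound $Au_j\ge-1$ is Lemma~\ref{lem:env}(ii). Put $u_0=0$ and $m_j=\|A(f-u_j)\|_1$ for $j\ge0$. Fix $j\ge1$, and let $N_j=\{u_j<f\}$.

Outside $N_j$ we have $A(f-u_j)\le0$ by Property~\ref{prop:max}(b). On $N_j$ we have $A(f-u_j)\le2$. By Property~\ref{prop:max}(a),
\begin{equation}\label{eq:mN}
m_j\le4\mu(N_j).
\end{equation}

By Lemma~\ref{lem:env}(i), $N_j$ is covered by the sets $\{Au_j=5\}$ and $\{\dn u_j=12j\}$. On the first set $A(f-u_j)\le-4$, so its measure is at most $m_j/8$. On the second set $\dn(u_j-u_{j-1})\ge12$, because $\dn u_{j-1}\le12(j-1)$. Since $|A(u_j-u_{j-1})|\le6$, Chebyshev's inequality and \eqref{eq:L2} bound its measure by
\[
\frac1{144}\|A(u_j-u_{j-1})\|_2^2\le\frac6{144}\|A(u_j-u_{j-1})\|_1\le\frac{m_j+m_{j-1}}{24}.
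\]
Adding the two bounds and using \eqref{eq:mN}, we find
\[
\mu(N_j)\le\frac{m_j}6+\frac{m_{j-1}}{24}\le\frac23\mu(N_j)+\frac{m_{j-1}}{24}.
\]
Thus $\mu(N_j)\le m_{j-1}/8$ and $m_j\le m_{j-1}/2$. Since $m_0=\|Af\|_1$, the lemma follows.
\end{proof}

\begin{proposition}[Two-sided correction]\label{prop:decay}
Suppose that $|Af|\le\lambda$. For every integer $j\ge1$ there is $g$ with $|\nabla g|\le44j\lambda$, $|Ag|\le25\lambda$, and
\[
\|A(f-g)\|_1\le3\cdot2^{-j}\|Af\|_1,\qquad \mu(f\ne g)\le2^{-j-1}\|Af\|_1/\lambda .
\]
\end{proposition}

\begin{proof}
We may assume that $\lambda=1$. Let $u=u_j$ be given by Lemma~\ref{lem:key}. Then $|Au|\le5$ and $\|Au\|_1\le2\|Af\|_1$. Apply the lemma again, with the same $j$, to $-u/5$. Call the resulting minorant $v$, and put $g=-5v$.

We have $|Ag|\le25$ and $\up g=5\dn v\le60j$. By Lemma~\ref{lem:env}(ii),
\[
\|\dn g\|_\infty=5\|\up v\|_\infty\le\|\up(-u)\|_\infty=\|\dn u\|_\infty\le12j .
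\]
So $|\nabla g|\le44j$ by \eqref{eq:L2}. The second step satisfies
\[
\|A(u-g)\|_1\le2^{-j}\|Au\|_1,\qquad \mu(u\ne g)\le2^{-j-2}\|Au\|_1/5 .
\]
Adding the bounds for the two steps finishes the proof.
\end{proof}

\subsection{The endpoint \texorpdfstring{$Af\in L^1$}{Af in L1}}

We obtain the first half of Theorem~\ref{thm:weak}, with additional control of $Ag$.

\begin{proposition}\label{prop:L1}
For every $f$ and $\lambda>0$ there is $g$ with
\[
|\nabla g|\le\lambda,\qquad|Ag|\le\lambda,\qquad\|Ag\|_1\le\tfrac52\|Af\|_1,\qquad
\mu(f\ne g)\le\frac{55}\lambda\|Af\|_1 .
\]
In particular $\Lambda_f(t)\le55\|Af\|_1/t$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:balayage} at the level $\lambda/44$. Then apply Proposition~\ref{prop:decay} to $f_0$ at the same level, with $j=1$. The exceptional set has measure at most $(1+\frac14)\cdot44\|Af\|_1/\lambda$.
\end{proof}

\subsection{The rearrangement inequality}

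We prove \eqref{eq:calderon}. Fix $t>0$, and put $h=Af$, $s_0=h^*(t)$ and $d(s)=\mu(|h|>s)$. Then $d(s)>t$ for $0<s<s_0$. Write
\[
h=k+\int_0^{s_0}h_s\,ds,\qquad k=(|h|-s_0)_+\sgn h,\qquad h_s=\mathbf 1_{\{|h|>s\}}\sgn h .
\]
We shall use the elementary identities
\begin{equation}\label{eq:layers}
\|k\|_1+ts_0=\int_0^th^*(s)\,ds,\qquad
\int_0^{s_0}\log\frac{d(s)}t\,ds=\int_t^\infty h^*(s)\,\frac{ds}s .
\end{equation}

Let $f_s=A^{-1}h_s$, so that $Af_s$ is $h_s$ minus its mean. Then $|Af_s|\le2$ and $\|Af_s\|_1\le2d(s)$. Apply Proposition~\ref{prop:decay} to $f_s$, with $\lambda=2$ and $j=1+\lfloor\log_2(d(s)/t)\rfloor$. This gives $g_s$ with
\[
|\nabla g_s|\le88\Big(1+\log_2\frac{d(s)}t\Big),\qquad\|A(f_s-g_s)\|_1\le6t .
\]
As $\Omega$ is finite, $g_s$ can be chosen piecewise constant in $s$. Put $g=\int_0^{s_0}g_s\,ds$. By \eqref{eq:layers},
\[
\|\nabla g\|_\infty\le88s_0+\frac{88}{\log2}\int_t^\infty h^*(s)\,\frac{ds}s .
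\]
Since $h$ has mean zero, $A(f-g)$ equals $k$ minus its mean, plus $\int_0^{s_0}A(f_s-g_s)\,ds$. Hence
\[
\|A(f-g)\|_1\le2\|k\|_1+6ts_0\le6\int_0^th^*(s)\,ds .
\]
Finally, Proposition~\ref{prop:L1} gives
\[
\Lambda_f(t)\le\|\nabla g\|_\infty+\Lambda_{f-g}(t)\le\|\nabla g\|_\infty+\frac{330}t\int_0^th^*(s)\,ds .
\]
Since $s_0\le t^{-1}\int_0^th^*$, this proves \eqref{eq:calderon} with $C=418$.

By Hardy's inequalities, the two terms on the right of \eqref{eq:calderon} define operators on $L^p(0,\infty)$ of norms $p/(p-1)$ and $p$. Therefore
\begin{equation}\label{eq:upper}
\|\Lambda_f\|_p\le418\,\frac{p^2}{p-1}\,\|Af\|_p,\qquad1<p<\infty .
\end{equation}

\subsection{The endpoint \texorpdfstring{$\nabla f\in L^1$}{grad f in L1}}

Here we use a vector-valued variant of the obstacle decomposition. We impose antisymmetry along edges, so that taking a divergence does not enlarge the support.

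\begin{lemma}\label{lem:BV}
For every $f$ and $\lambda>0$ there is $f_0$ with
\[
\mu(f\ne f_0)\le\frac4\lambda\|\nabla f\|_1,\qquad\|Af_0\|_2^2\le\lambda\|\nabla f\|_1 .
\]
\end{lemma}

\begin{proof}
A \emph{field} is a family $w=(w_a)_{a\in\supp\omega}$ of functions on $\Omega$. We use the pointwise inner product $w\cdot w'=\frac12\sum_a\omega(a)w_aw'_a$, its norm $|w|$, and $\langle w,w'\rangle=\int w\cdot w'$. The operator $\Delta$ acts on each component. The formula
\[
(Jw)_a(x)=-w_{-a}(x+a)
\]
defines an orthogonal involution that commutes with $\Delta$. Let $\Pi=(I+J)/2$, and call $w$ antisymmetric if $Jw=w$. The field $\nabla f=(f-T_af)_a$ is antisymmetric, and its norm is the one in \eqref{eq:def}. Put $\delta w=\sum_a\omega(a)w_a$. Then $\delta\nabla=\Delta$ and $\delta\Delta=\Delta\delta$. For antisymmetric $w$ and any function $u$ we have $\langle\nabla u,w\rangle=\int u\,\delta w$.

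Among antisymmetric fields, minimize the convex functional
\[
\tfrac12\langle\Delta w,w\rangle-\langle\nabla f,w\rangle+\lambda\int|w| .
\]
The components of $\nabla f$ have mean zero, so the sum of the first two terms is bounded below. Hence a minimizer $w$ exists. Let $E=\{w\ne0\}$. The optimality condition provides a field $\sigma$ with $|\sigma|\le1$, $\sigma=w/|w|$ on $E$, and
\begin{equation}\label{eq:EL}
\nabla f-\Delta w=\lambda\Pi\sigma .
\end{equation}
For all $x,y$ we have $(w(x)-w(y))\cdot(\sigma(x)-\sigma(y))\ge0$. Thus $\langle\Delta w,\sigma\rangle\ge0$, and pairing \eqref{eq:EL} with $\sigma$ gives
\begin{equation}\label{eq:sigma}
\lambda\|\Pi\sigma\|_2^2\le\langle\nabla f,\sigma\rangle\le\|\nabla f\|_1 .
\end{equation}

Let $x\in E$. If $w_a(x)\ne0$, antisymmetry shows that $x+a\in E$. Then $(J\sigma)_a(x)=w_a(x)/|w(x+a)|$ has the same sign as $\sigma_a(x)$. If $w_a(x)=0$, then $\sigma_a(x)=0$. Consequently $|\Pi\sigma|\ge|\sigma|/2=1/2$ on $E$. By \eqref{eq:sigma}, $\mu(E)\le4\|\nabla f\|_1/\lambda$.

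Put $f_0=f-\delta w$, which equals $f$ outside $E$. Applying $\delta$ to \eqref{eq:EL} gives $\Delta f_0=\lambda\,\delta\Pi\sigma$. Hence $\|\nabla f_0\|_2^2=\lambda\langle\nabla f_0,\Pi\sigma\rangle$, and so $\|Af_0\|_2=\|\nabla f_0\|_2\le\lambda\|\Pi\sigma\|_2$. Now use \eqref{eq:sigma} once more.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}

In view of Proposition~\ref{prop:L1}, it remains to show that $t\Lambda_f(t)\le C\|\nabla f\|_1$. We may assume that $f$ is not constant. Apply Lemma~\ref{lem:BV} with $\lambda=8\|\nabla f\|_1/t$. Then $\mu(f\ne f_0)\le t/2$ and $\|Af_0\|_2\le\sqrt{8/t}\,\|\nabla f\|_1$. Since $\Lambda_{f_0}$ is nonincreasing, \eqref{eq:upper} with $p=2$ gives
\[
\Lambda_f(t)\le\Lambda_{f_0}(t/2)\le\sqrt{2/t}\,\|\Lambda_{f_0}\|_2\le\frac Ct\,\|\nabla f\|_1 .
\]
This completes the proof. \qed

\section{Bilinear estimates}

We now telescope the corrections over dyadic levels, as is usual for Haj{\l}asz spaces \cite{Ha96,KS08}. For $j\in\Z$ choose $g_j$ with
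\begin{equation}\label{eq:gj}
\mu(f\ne g_j)\le2^j,\qquad\|\nabla g_j\|_\infty=\Lambda_f(2^j).
\end{equation}
For very negative $j$ we have $g_j=f$. When $2^j\ge\mu(\supp f)$ we take $g_j=0$.

\subsection{The Dirichlet form and the Lusin function}

\begin{lemma}\label{lem:bilinear}
For all functions $f,w$,
\[
|\cE(f,w)|\le32\int_0^\infty\Lambda_f(t)\Lambda_w(t)\,dt .
\]
\end{lemma}

\begin{proof}
Choose $w_j$ for $w$ as in \eqref{eq:gj}, and let
\[
E_j=\bigcup_{i\le j}\big(\{f\ne g_i\}\cup\{w\ne w_i\}\big),\qquad\text{so that }\ \mu(E_j)\le2^{j+2}.
\]
Define the rank of $x$ as the first $j$ with $x\in E_j$. If there is no such $j$, the rank is $\infty$ and $f(x)=w(x)=0$. Charge each edge to an endpoint of smaller rank. If $x$ has rank $j$ and $x+a$ has rank at least $j$, then $f=g_{j-1}$ and $w=w_{j-1}$ at both points. By Cauchy--Schwarz,
\[
|\cE(f,w)|\le\sum_j\int_{E_j\setminus E_{j-1}}2\,|\nabla g_{j-1}|\,|\nabla w_{j-1}|
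\le16\sum_i2^i\Lambda_f(2^i)\Lambda_w(2^i).
\]
The last sum is at most $2\int\Lambda_f\Lambda_w$, since both functions are nonincreasing.
\end{proof}

\begin{lemma}\label{lem:atom}
If $u$ vanishes outside $E$, then for every $w$,
\[
|\cE(u,w)|\le2\mu(E)\|\nabla u\|_\infty\|\nabla w\|_\infty,\qquad
\|Au\|_1\le2\sqrt2\,\mu(E)\|\nabla u\|_\infty .
\]
\end{lemma}

\begin{proof}
Only edges with an endpoint in $E$ contribute to $\cE(u,w)$, and this gives the first bound. Outside $E$ we have $|Au|\le-A|u|$, because $A$ is a difference operator. Since $\int A|u|=0$,
\[
\|Au\|_1\le\int_E|Au|+\int_EA|u|\le\mu(E)^{1/2}\big(\|Au\|_2+\|A|u|\|_2\big).
\]
Now $\|A|u|\|_2=\|\nabla|u|\|_2\le\|\nabla u\|_2=\|Au\|_2$. Apply the first bound with $w=u$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We have proved \eqref{eq:calderon} and the right inequality of \eqref{eq:equiv}. It remains to show that $\|Af\|_p\le Cp\|\Lambda_f\|_p$ for $1\le p<\infty$.

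First let $p\ge2$ and $q=p/(p-1)$. Given $\phi$ with $\|\phi\|_q\le1$, put $w=A^{-1}\phi$, so that $\|Aw\|_q\le2$. By Lemma~\ref{lem:bilinear} and \eqref{eq:upper},
\[
\int\phi\,Af=\cE(f,w)\le32\|\Lambda_f\|_p\|\Lambda_w\|_q\le C\frac{q^2}{q-1}\|\Lambda_f\|_p\le2Cp\|\Lambda_f\|_p .
\]

Now let $1\le p\le2$. Put $\lambda_j=\Lambda_f(2^j)$ and $u_j=g_j-g_{j+1}$, so that $f=\sum_ju_j$ is a finite sum. The function $u_j$ is supported on a set of measure at most $3\cdot2^j$, and $|\nabla u_j|\le2\lambda_j$. Let $a_j=Au_j/\lambda_j$, with $a_j=0$ if $\lambda_j=0$. Lemma~\ref{lem:atom} gives
\[
\|a_j\|_1\le C2^j,\qquad\Big|\int a_ja_k\Big|\le C\min(2^j,2^k)=C\,2^{-|j-k|/2}\,2^{j/2}\,2^{k/2}.
\]
Consequently the inequality
\[
\Big\|\sum_jc_ja_j\Big\|_p\le C\Big(\sum_j2^j|c_j|^p\Big)^{1/p}
\]
holds for all scalars $c_j$ when $p=1$ and when $p=2$. By Riesz--Thorin it holds for $1\le p\le2$. Take $c_j=\lambda_j$, and use $\sum_j2^j\lambda_j^p\le2\|\Lambda_f\|_p^p$. \qed

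\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:LP}]
Fix $t>0$, let $g$ attain $\Lambda_f(t)$, and put $r=f-g$. Then $\Lambda_r\le2\Lambda_f$ on $(0,t)$, and $\Lambda_r=0$ on $[t,\infty)$. Lemma~\ref{lem:bilinear} gives $\|\nabla r\|_2^2\le128\int_0^t\Lambda_f^2$. Therefore
\[
\int_0^t\big(|\nabla f|^2\big)^*\le2\|\nabla r\|_2^2+2t\Lambda_f(t)^2\le258\int_0^t\Lambda_f^2 .
\]
This holds for every $t$, and $p/2\ge1$. The Hardy--Littlewood--P\'olya majorization principle gives $\|\nabla f\|_p^2\le258\|\Lambda_f\|_p^2$. Now use \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $E_j=\bigcup_{i\le j}\{f\ne g_i\}$, so that $\mu(E_j)\le2^{j+1}$. Choose a total order in which, for each $j$, all points of $E_j$ precede all points outside $E_j$. If $x\notin E_j$, then $f=g_j$ at $x$ and at every later point. Hence $\nabla_\prec f(x)\le\Lambda_f(2^j)$. For $2^{j+1}\le t<2^{j+2}$ we obtain
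\[
(\nabla_\prec f)^*(t)\le\Lambda_f(2^j)\le\Lambda_f(t/4).
\]
The two inequalities now follow from Theorems~\ref{thm:weak} and~\ref{thm:main}.
\end{proof}

\section{Sharpness of the \texorpdfstring{$p$}{p}-dependence on the Hamming cube}

We prove Theorem~\ref{thm:sharp}, with $\mu$ the uniform probability. The test function is a Lipschitz relative of the majority function used in \cite{DIPV26}. For even $N$ let
\[
w_N(x)=\frac{|x_1+\dots+x_N|}{\sqrt N},\qquad x\in\{-1,1\}^N .
\]
Then $|\nabla w_N|\le1$. So $\Lambda_{w_N}\le\mathbf 1_{(0,1)}$, and $\|\Lambda_{w_N}\|_r\le1$ for every $r\ge1$.

\begin{lemma}\label{lem:example}
For every $r\ge1$ there is an even $N$ with $\|Aw_N\|_r\ge cr$.
\end{lemma}

\begin{proof}
Let $x$ satisfy $\sum_ix_i=0$. We have $e^{-t\Delta}w_N(x)=N^{-1/2}\,\E|X|$, where $X=\sum_ix_i\eta_i$ and the $\eta_i$ are independent signs of mean $e^{-t}$. Pair each positive coordinate of $x$ with a negative one. This writes $X$ as a sum of independent symmetric variables bounded by $2$. Its variance is $v=N(1-e^{-2t})$, and $\E X^4\le3v^2+4v$.

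For $1/N\le t\le1/2$ we have $v\ge Nt\ge1$, so $\E X^4\le7v^2$. By H\"older's inequality,
\[
\E|X|\ge\frac{v^{3/2}}{(\E X^4)^{1/2}}\ge\sqrt{\frac{Nt}7}.
\]
Since $w_N(x)=0$ and $w_N\ge0$, formula \eqref{eq:subord} gives
\[
|Aw_N(x)|\ge\frac1{2\sqrt{7\pi}}\int_{1/N}^{1/2}\frac{dt}t=\frac{\log(N/2)}{2\sqrt{7\pi}} .
\]
The set of such $x$ has measure at least $(2N)^{-1/2}$. Thus $\|Aw_N\|_r\ge c\,(2N)^{-1/(2r)}\log(N/2)$. Choose an even $N$ between $2e^{2r}$ and $2e^{2r}+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The first assertion is Lemma~\ref{lem:example} with $r=p$. Let $U_p$ be the second supremum, and let $q=p/(p-1)$. Since $p^2/(p-1)=p+q$, it suffices to prove that $U_p\ge cq$ for all $p$, and that $U_p\ge cp$ for $p\ge2$.

Given $\phi$ with $\|\phi\|_p\le1$, put $f=A^{-1}\phi$. By Lemma~\ref{lem:bilinear},
\[
\int\phi\,Aw_N=\cE(f,w_N)\le32\|\Lambda_f\|_p\|\Lambda_{w_N}\|_q\le64\,U_p .
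\]
So $\|Aw_N\|_q\le64\,U_p$, and Lemma~\ref{lem:example} with $r=q$ gives $U_p\ge cq$.

For $p\ge2$, Corollary~\ref{cor:LP} shows that $\|\vec Rh\|_p\le34\,U_p\|h\|_p$ for every $h$ on every cube. By \cite[Theorem~1.2]{DIPV26}, the supremum of $\|\vec Rh\|_p/\|h\|_p$ over all cubes and all $h\ne0$ is at least $cp$. Hence $U_p\ge cp$.
\end{proof}

\begin{thebibliography}{DIPV26}

\bibitem[ABT18]{ABT18}
L.~Ambrosio, E.~Bru\`e and D.~Trevisan,
Lusin type approximation of Sobolev by Lipschitz functions, in Gaussian and $\mathrm{RCD}(K,\infty)$ spaces,
\emph{Adv. Math.} 339 (2018), 426--452.

\bibitem[BELP08]{BELP08}
L.~Ben Efraim and F.~Lust-Piquard,
Poincar\'e type inequalities on the discrete cube and in the CAR algebra,
\emph{Probab. Theory Related Fields} 141 (2008), 569--602.

\bibitem[Ca89]{Ca89}
L.~A.~Caffarelli,
Interior a priori estimates for solutions of fully non-linear equations,
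\emph{Ann. of Math.} 130 (1989), 189--213.

\bibitem[CJLL26]{CJLL26}
R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li,
The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds,
arXiv:2609.23503.

\bibitem[DE26]{DE26}
F.~D'Emilio,
Predictable subordination, sharp martingale inequalities and applications,
arXiv:2609.12238.

\bibitem[DIPV26]{DIPV26}
K.~Domelevo, P.~Ivanisvili, S.~Petermichl and A.~Volberg,
Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function,
arXiv:2606.20289.

\bibitem[Ha96]{Ha96}
P.~Haj{\l}asz,
Sobolev spaces on an arbitrary metric space,
\emph{Potential Anal.} 5 (1996), 403--415.

\bibitem[JLZZ26]{JLZZ26}
Y.~Jiao, S.~Luo, D.~Zanin and D.~Zhou,
Sharp fractional Riesz estimates on the hypercube,
arXiv:2609.09040.

\bibitem[JMP18]{JMP18}
M.~Junge, T.~Mei and J.~Parcet,
Noncommutative Riesz transforms---dimension free bounds and Fourier multipliers,
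\emph{J. Eur. Math. Soc.} 20 (2018), 529--595.

\bibitem[KS08]{KS08}
P.~Koskela and E.~Saksman,
Pointwise characterizations of Hardy--Sobolev functions,
\emph{Math. Res. Lett.} 15 (2008), 727--744.

\bibitem[Li77]{Li77}
F.-C.~Liu,
A Luzin type property of Sobolev functions,
\emph{Indiana Univ. Math. J.} 26 (1977), 645--651.

\bibitem[LP98]{LP98}
F.~Lust-Piquard,
Riesz transforms associated with the number operator on the Walsh system and the fermions,
\emph{J. Funct. Anal.} 155 (1998), 263--285.

\bibitem[LP04]{LP04}
F.~Lust-Piquard,
Dimension free estimates for discrete Riesz transforms on products of abelian groups,
\emph{Adv. Math.} 185 (2004), 289--327.

\bibitem[Me84]{Me84}
P.-A.~Meyer,
Transformations de Riesz pour les lois gaussiennes,
\emph{S\'eminaire de Probabilit\'es XVIII}, Lecture Notes in Math. 1059, Springer, 1984, 179--193.

\bibitem[OSS26]{OSS26}
Y.~Ouyang, D.~Spector and C.~B.~Stockdale,
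A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$,
arXiv:2608.18068.

\bibitem[Sh21]{Sh21}
A.~Shaposhnikov,
A note on Lusin-type approximation of Sobolev functions on Gaussian spaces,
\emph{J. Funct. Anal.} 280 (2021).

\bibitem[Si07]{Si07}
L.~Silvestre,
Regularity of the obstacle problem for a fractional power of the Laplace operator,
\emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

\bibitem[Wa26]{Wa26}
Z.~Wang,
Endpoint Riesz transforms on normalized graphs,
arXiv:2609.28531.

\bibitem[XZ26]{XZ26}
Z.~Xu and H.~Zhang,
The endpoint fractional Riesz estimate on the Hamming cube,
arXiv:2609.03993.

\end{thebibliography}

\end{document}
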